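\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\aA}{\mathfrak{a}}
\newcommand{\cC}{\mathfrak{c}}
\newcommand{\gG}{\mathfrak{g}}
\newcommand{\kK}{\mathfrak{k}}
\newcommand{\lL}{\mathfrak{l}}
\newcommand{\mM}{\mathfrak{m}}
\newcommand{\qQ}{\mathfrak{q}}
\newcommand{\sS}{\mathfrak{s}}
\newcommand{\tT}{\mathfrak{t}}
\newcommand{\uU}{\mathfrak{u}}
\newcommand{\zZ}{\mathfrak{z}}
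\newcommand{\Slash}{/\!\!/}
\newcommand{\Mred}{\Mm^{\mathrm{red}}_X(G)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}

\title{Real Higgs bundles over elliptic curves by gluing Cartan subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected real form of a complex semisimple Lie group. We give a short proof that the reduced moduli space of topologically trivial $G$-Higgs bundles over an elliptic curve is the Weyl group quotient of a variety fibred in finite quotients of abelian Lie algebras. For some groups, the variety proposed by Franco, Garc\'{\i}a-Prada and Newstead needs further identifications. We determine these groups, and show that the unamended formula is false for $\Sp(4,\RR)$.
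\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the moduli space $\Mm_X(G)$ of topologically trivial $G$-Higgs bundles over an elliptic curve $X$. Franco, Garc\'{\i}a-Prada and Newstead \cite[Theorem 1.1]{FGN} describe its reduced subscheme as the Weyl group quotient of a fibration in finite quotients of abelian Lie algebras. We prove this for every $G$. However, the explicit form of their statement \cite[Theorem 3.18]{FGN} is false for some groups, and the fibration has to be amended. We also prove the explicit form for every group for which their map is an isomorphism.

We begin with the notation needed for the statement. Let $G$ be a connected real form of a connected complex semisimple group $G^\CC$, let $H\subset G$ be a maximal compact subgroup, and put $K=H^\CC$. Write $\gG=\kK\oplus\mM$ for the complexified Cartan decomposition. Let $T\subset K$ be a maximal torus, with Weyl group $W$ and cocharacter lattice $\Lambda$. A point $t$ of $A:=X\otimes_\ZZ\Lambda$ defines a $K$-bundle $E_t$, with automorphism group $Z_t\subset K$. Each admissible system $B$ of non-compact imaginary roots defines a subgroup $A_B\subset A$, an abelian subalgebra $\aA_B\subset\mM$, and a group $\Gamma_B=\{\pm1\}^B$ of sign changes of $\aA_B$ (see Section \ref{sc prelim}). The variety of \cite{FGN} and the amended one are
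\[
\Xi_G=\bigcup_B A_B\times(\aA_B/\Gamma_B),
\qquad
\widehat\Xi_G=\Big(\bigsqcup_B A_B\times\aA_B\Big)\Big/\!\sim,
\]
where $(t,z)\sim(t',z')$ if $t=t'$ and $z'\in Z_t\cdot z$.

\begin{theorem}[{\bf Theorems \ref{tm main} and \ref{tm criterion}, Proposition \ref{pr Sp4}}]\label{t1.1}
Let $X$ and $G$ be as above.
\begin{enumerate}
\item $\widehat\Xi_G$ is a quasiprojective variety over $X\otimes_\ZZ\Lambda$, its reduced fibres are finite quotients of abelian subalgebras of $\mM$, and
\[
\Mred\cong\widehat\Xi_G/W .
\]
\item The natural morphism $\Xi_G/W\to\Mred$ is finite and surjective. It is an isomorphism if and only if no root of $K$ lies in the span of an admissible system.
\item For $G=\Sp(4,\RR)$ there is no isomorphism between $\Xi_G/W$ and $\Mred$.
\end{enumerate}
\end{theorem}

For compact $G$, the theorem is the description $A/W$ of the moduli space of $K$-bundles due to Laszlo \cite{La} and to Friedman, Morgan and Witten \cite{FMW}. For complex $G$, Thaddeus \cite{Th} identified the normalization of the moduli space with $(T^*X\otimes_\ZZ\Lambda)/W$; see \cite{FGN2} for other degrees. The local statement needed to remove the normalization is Joseph's restriction theorem for commuting pairs \cite{Jo}. For real groups the moduli space need not be normal, so a bijective morphism onto it need not a priori be an isomorphism.

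Our proof consists in showing that a function on $\Mred$ is regular as soon as it is regular on each $A_B\times\aA_B$. Locally, a Higgs bundle is a commuting pair in $\kK\times\mM$, and the claim becomes a restriction theorem for such pairs, which contains Joseph's. We prove it with one trace formula. The representation spaces, the study of the polystable locus and the computation of normalizers in Weyl groups that occur in \cite{FGN} are not needed, and we assume no result of \cite{FGN} or \cite{Jo}.

The pieces $A_B\times\aA_B$ and the use of the Harder--Narasimhan reduction come from \cite{FGN}. The charts for principal bundles are those of \cite[Section 5.2]{FM} and \cite{LN}. The trace we use is the Hattori--Stallings trace; traces of sheaves on Springer-type resolutions are also the subject of \cite{BCHN}. The induction over Cartan subalgebras follows a pattern familiar from invariant harmonic analysis on real groups, as in \cite{CD}.

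Section \ref{sc prelim} lists the classical results that we use, and Section \ref{sc invariants} proves the restriction theorem. Part (1) of Theorem \ref{t1.1} is proved in Section \ref{sc higgs}, and parts (2) and (3) in Section \ref{sc comparison}.

Varieties are reduced, separated and of finite type over $\CC$, and may be reducible. Gothic letters denote complex vector spaces.

\section{Preliminaries}\label{sc prelim}

\subsection{Lie groups and Lie algebras}\label{sc lie}

Here and in Section \ref{sc invariants} we allow $G^\CC$ to be connected reductive. Let $\theta$ be the holomorphic Cartan involution, so that $K$ is the identity component of its fixed group.

A $\theta$-stable Cartan subalgebra splits as $\cC=\sS\oplus\aA$, with $\sS\subset\kK$ and $\aA\subset\mM$. A root is \emph{real} if it is zero on $\sS$, \emph{imaginary} if it is zero on $\aA$, and \emph{complex} in the remaining case. An imaginary root is \emph{compact} or \emph{non-compact} according as its root space lies in $\kK$ or in $\mM$. A \emph{Cartan subspace} is a maximal abelian subspace of $\mM$ consisting of semisimple elements.

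Take $T$ to be the complexification of a maximal torus of $H$. Put $\aA_0=\zZ_\mM(\tT)$, so that $\cC_0=\tT\oplus\aA_0$ is a Cartan subalgebra. Let $I$ be the set of its non-compact imaginary roots, taken up to sign. For $\beta\in I$ choose root vectors $e_{\pm\beta}$, conjugate to each other with respect to $\Lie G$, with $[e_\beta,e_{-\beta}]=\beta^\vee$. Put $v_\beta=e_\beta+e_{-\beta}$. If $n\in N_K(T)$ represents $w\in W$, then
\begin{equation}\label{eq n v}
n\cdot v_\beta=b\,e_{w\beta}+b^{-1}e_{-w\beta}\qquad\text{for some } b\in\CC^*.
\end{equation}
A subset $B\subset I$, possibly empty, is \emph{admissible} if no sum or difference of two of its elements is a root. Its elements are then orthogonal, so $T\to(\CC^*)^B$ is surjective. Let $\Upsilon$ be the set of admissible systems. Each $B\in\Upsilon$ gives a Cartan subalgebra
\[
\cC_B=\tT_B\oplus\aA_B,\qquad
\tT_B=\bigcap_{\beta\in B}\ker\beta|_\tT,\qquad
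\aA_B=\aA_0\oplus\bigoplus_{\beta\in B}\CC v_\beta .
\]
We use the following facts.
\begin{enumerate}
\item[(L1)] All Cartan subspaces are $K$-conjugate, and restriction to a Cartan subspace $\aA$ gives $\CC[\mM]^K\cong\CC[\aA]^{N_K(\aA)}$. The closure of the $K$-orbit of $y\in\mM$ contains the semisimple part of $y$ \cite{KR}.
\item[(L2)] Every $\theta$-stable Cartan subalgebra is $K$-conjugate to some $\cC_B$ \cite{Su}, \cite[Section VI.7]{Kn}.
\end{enumerate}
The references for (L2) treat subalgebras defined over $\RR$. To reduce to that case, move $\aA$ into a Cartan subspace defined over $\RR$. There it is an intersection of restricted root hyperplanes, hence defined over $\RR$. Then move the Cartan subalgebra $\sS$ of $\zZ_\kK(\aA)$ to one defined over $\RR$.

\subsection{$G$-Higgs bundles}

Fix a linear coordinate $\zeta$ on the universal cover of $X$, and trivialize the canonical bundle by $d\zeta$. A $G$-Higgs bundle is then a $K$-bundle $E$ together with a section $\Phi\in H^0(X,E(\mM))$.

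For $s\in i\Lie H$, the non-positive eigenspaces of $\ad s$ define a parabolic subgroup $P_s\subset K$ and a subspace $\mM^-_s\subset\mM$. The pair $(E,\Phi)$ is \emph{semistable} if, for all $s$, every reduction $E_\sigma$ to $P_s$ with $\Phi\in H^0(X,E_\sigma(\mM_s^-))$ has non-negative degree with respect to the character $\langle s,\cdot\rangle$ given by the Killing form. We need two general facts.
\begin{enumerate}
\item[(M1)] The quasiprojective scheme $\Mm_X(G)$ corepresents the functor of topologically trivial semistable pairs. Its points are the isomorphism classes of polystable pairs. It is constructed as a good quotient $\varpi:\Rr\to\Mm_X(G)$ by a reductive group, where $\Rr$ carries a family of semistable pairs inducing $\varpi$, and closed orbits correspond to polystable pairs \cite[Section 2.8]{Sc}.
\item[(M2)] A pair that admits a solution of the Hitchin equation $F_h+[\Phi,\Phi^{*_h}]=0$ is polystable. This is the easy half of the Hitchin--Kobayashi correspondence \cite[Section 2]{GGM}.
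\end{enumerate}

\subsection{Principal bundles over elliptic curves}

We identify $X$ with $\Pic^0(X)$, so that $A$ is the group of topologically trivial $T$-bundles. Each $t\in A$ is flat, with a unique unitary holonomy $\rho_t:\pi_1(X)\to T\cap H$. Let $E_t$ be the induced flat $K$-bundle. The following facts are in \cite{La,FMW,FM}.
\begin{enumerate}
\item[(E1)] Every topologically trivial semistable $K$-bundle $E$ degenerates to some $E_t$: there is a family over $\CC$ with fibre $E_t$ at $0$ and $E$ elsewhere.
\item[(E2)] The isomorphisms $E_t\to E_{t'}$ are the elements $k\in K$ with $k\rho_tk^{-1}=\rho_{t'}$.
\end{enumerate}
Let $Z_t=Z_K(\rho_t)$, and let $K_t$ be its identity component. For $k$ as in (E2), both $T$ and $k^{-1}Tk$ are maximal tori of $K_t$. Hence
\begin{equation}\label{eq k}
k\in N_K(T)\,K_t .
\end{equation}

A root $\alpha$ of $\cC_0$ restricts to a character of $T$, and so gives a homomorphism $\eta_\alpha:A\to X$. Put $A_B=\bigcap_{\beta\in B}\ker\eta_\beta$. This is a closed subgroup, possibly disconnected, with Lie algebra $\tT_B$. The centralizer of $\rho_t$ in $\gG$ is
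\[
\gG_t=\kK_t\oplus\mM_t=\cC_0\oplus\bigoplus_{\eta_\alpha(t)=0}\gG^\alpha .
\]
It is reductive, $\theta$-stable and defined over $\RR$. Thus Section \ref{sc lie} applies to $(\gG_t,K_t)$, whose admissible systems are the $B\in\Upsilon$ with $t\in A_B$.

\subsection{Gluing maps}

We call a finite surjective morphism of varieties $\pi:Y\to Y'$ a \emph{gluing map} if every function on an open subset of $Y'$ with regular pull-back is regular. Then $Y'$ is the quotient of $Y$ as a ringed space, so it is determined by the fibres of $\pi$. A morphism from $Y$ that is constant on these fibres factors through $Y'$. Quotients of quasiprojective varieties by finite groups are gluing maps, and so are composites of gluing maps.

\begin{lemma}\label{lm gluing}
\begin{enumerate}
\item To show that $\pi$ is a gluing map, it suffices to test functions defined on the members of one affine open cover of $Y'$.
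\item If $\pi$ is a gluing map, a function on an analytic open subset of $Y'$ with holomorphic pull-back is holomorphic.
\item Every finite morphism from a variety $Y$ to a quasiprojective variety has the same non-empty fibres as a gluing map from $Y$ onto a quasiprojective variety.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite morphism $\pi:Y\to Y'$, let $\mathcal A\subset\pi_*\Oo_Y$ be the algebra of functions constant on fibres. It is the kernel of the difference of the two pull-backs to $(Y\times_{Y'}Y)^{\mathrm{red}}$. It is therefore coherent, and its formation commutes with analytification. A surjective $\pi$ is a gluing map exactly when $\mathcal A=\Oo_{Y'}$, which gives (1) and (2). For (3), take the map from $Y$ to the relative spectrum of $\mathcal A$.
\end{proof}

\section{Invariant functions on commuting pairs}\label{sc invariants}

Consider the variety
\[
\Cc=\{(x,y)\in\kK\times\mM:[x,y]=0\}.
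\]
It contains every $\theta$-stable Cartan subalgebra. Our aim is to show that $\Cc\Slash K$ is glued from the $\cC_B$.

\subsection{Traces}

Let $\mathcal E$ be the space of $K$-invariant functions on $\kK\times\mM$ that are polynomials in $y$ with coefficients entire in $x$. If $(x,y)\in\Cc$, then $e^x\in K$ fixes $y$.

\begin{lemma}\label{lm trace}
Let $M$ be a finitely generated $K$-equivariant $\CC[\mM]$-module, and let $\phi$ be an equivariant endomorphism of $M$. Then the function
\[
(x,y)\longmapsto\sum_j(-1)^j\tr\big(e^x\phi\,\big|\,\Tor_j^{\CC[\mM]}(M,\CC_y)\big)
\]
on $\Cc$ is the restriction of an element of $\mathcal E$.
\end{lemma}

\begin{proof}
Choose an equivariant surjection $\CC[\mM]\otimes U\to M$, with $U$ a finite-dimensional representation of $K$. If $M$ is projective, the surjection splits equivariantly, because $K$ is reductive. Extending $\phi$ by zero gives an equivariant polynomial map $\tilde\phi:\mM\to\operatorname{End}U$, and our function is $\tr(e^x\tilde\phi(y))$. In general, lift $\phi$ equivariantly to $\CC[\mM]\otimes U$. The function is additive in short exact sequences, and the kernel has smaller projective dimension. We conclude by induction, using Hilbert's syzygy theorem.
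\end{proof}

\subsection{Extension from one Cartan subalgebra}

Fix a $\theta$-stable Cartan subalgebra $\cC=\sS\oplus\aA$. Put $S=\exp\sS$, $L=Z_K(S)$ and $\lL=\zZ_\gG(\sS)$. The centralizer of $\aA$ in $\lL$ is $\cC$, so $\aA$ is a Cartan subspace of $\lL\cap\mM$. Choose $h\in\sS$ on which all the roots are integers and only the real roots vanish. The non-negative eigenspaces of $\ad h$ form a $\theta$-stable parabolic subalgebra $\qQ=\lL\oplus\uU$. Let $P\subset K$ be the parabolic subgroup with Lie algebra $\qQ\cap\kK$; its Levi factor is $L$. Put
\[
V=\qQ\cap\mM,\qquad \Ff=K/P,\qquad
\widetilde V=\{(kP,y)\in\Ff\times\mM: y\in kV\}=K\times^PV .
\]
Let $\Ff_y\subset\Ff$ be the fibre over $y$ of the projective morphism $\widetilde V\to\mM$.

\begin{lemma}\label{lm fixed}
Let $\cC'=\sS'\oplus\aA'$ be a $\theta$-stable Cartan subalgebra with $\dim\aA'\geq\dim\aA$, and let $(x,y)\in\cC'$ be such that $x+y$ is regular in $\gG$.
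\begin{enumerate}
\item If $\cC'$ is not $K$-conjugate to $\cC$, then $\Ff_y$ is empty.
\item If $\cC'=\cC$, the $S$-fixed points of $\Ff_y$ are the distinct points $nP$, for $n\in N_K(\cC)/N_L(\cC)$. They are isolated $S$-fixed points of $\Ff$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Ff_y$ is non-empty, it contains a point $kP$ fixed by $\exp\sS'$, by Borel's fixed point theorem. For any such point, $k\qQ$ contains the regular semisimple element $x+y$, and hence contains $\cC'$. The image of $k^{-1}\cC'$ in $\qQ/\uU=\lL$ is a Cartan subalgebra, so it contains the central element $h$. Thus $k^{-1}\sS'$ meets $h+\uU\cap\kK=\exp(\uU\cap\kK)\cdot h$. Changing $k$ within $kP$, we may assume that $h\in k^{-1}\cC'$, so that $k^{-1}\cC'\subset\lL$. Since $\dim\aA'\ge\dim\aA$, the subspace $k^{-1}\aA'$ is a Cartan subspace of $\lL\cap\mM$. By (L1), a further change of $k$ by an element of $L$ gives $k^{-1}\aA'=\aA$, and so $k^{-1}\cC'=\cC$.

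This proves (1), and shows in case (2) that the fixed points are the $nP$ with $n\in N_K(\cC)$. An element of $P$ acts trivially on $\sS$ modulo $\uU$, so $N_K(\cC)\cap P=N_L(\cC)$. Finally, $h$ has no zero eigenvalue on the tangent space $\kK/(\qQ\cap\kK)$, so $P$ and its translates $nP$ are isolated fixed points.
\end{proof}

\begin{proposition}\label{pr extension}
Let $f\in\CC[\cC]$ be $N_K(\cC)$-invariant and zero on the kernel of every non-compact imaginary root. Then $f$ extends to a $K$-invariant polynomial on $\kK\times\mM$ that vanishes on every $\cC'$ as in Lemma \ref{lm fixed}(1).
\end{proposition}

\begin{proof}
Take a character $\lambda$ of $P$ and a polynomial $\phi\in\CC[\aA]^{N_L(\cC)}$. The first defines a line bundle $\Ll=K\times^P\CC_\lambda$ on $\Ff$, with pull-back $\widetilde\Ll$ to $\widetilde V$. The second extends by (L1) to an $L$-invariant polynomial on $\lL\cap\mM$. Through the projection $V\to\lL\cap\mM$, it gives a $K$-invariant function on $\widetilde V$, still called $\phi$. The $\CC[\mM]$-modules $H^i(\widetilde V,\widetilde\Ll)$ are finitely generated, and $\phi$ acts on them by multiplication. Let $F\in\mathcal E$ be the alternating sum over $i$ of the functions given by Lemma \ref{lm trace}.

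We evaluate $F$ at a point $(x,y)$ as in Lemma \ref{lm fixed}. Tensor $\widetilde\Ll$ with the Koszul resolution of the $\CC[\mM]$-module $\CC_y$. The homology sheaves of this complex are
\[
\Hh_j=\mathcal{T}\!or_j^{\Ff\times\mM}(\widetilde\Ll,\Oo_{\Ff\times\{y\}}).
\]
They are coherent sheaves on $\Ff$ supported on $\Ff_y$. The two hypercohomology spectral sequences of the complex have second pages $\Tor_j(H^i(\widetilde V,\widetilde\Ll),\CC_y)$ and $H^i(\Ff,\Hh_j)$. Hence
\begin{equation}\label{eq F}
F(x,y)=\sum_{i,j}(-1)^{i+j}\tr\big(e^x\phi\,\big|\,H^i(\Ff,\Hh_j)\big).
\end{equation}
In particular, $F$ vanishes on every $\cC'$ as in Lemma \ref{lm fixed}(1).

Now let $(x,y)\in\cC$. Computing $\Hh_j$ from the Koszul resolution of the subbundle $\widetilde V\subset\Ff\times\mM$, we find in $S$-equivariant K-theory that
\[
\sum_j(-1)^j[\Hh_j]=\sum_j(-1)^j\big[\Ll\otimes\textstyle\bigwedge^j\mathcal Q^*\big],
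\qquad \mathcal Q=K\times^P(\mM/V).
\]
The sum \eqref{eq F} splits over the connected components of $\Ff_y$. Each component is projective, so $\phi$ is constant on it. On the corresponding summand of $\Hh_j$, it acts as that constant plus a nilpotent operator, and can be taken out of the trace. Apply the Lefschetz formula for coherent sheaves (\cite{Ni}, \cite[Section 5.11]{CG}) to each summand. In this formula a fixed component disjoint from the support contributes zero, and an isolated fixed point $p$ contributes the trace on the derived fibre at $p$ divided by $\det(1-e^x\,|\,T_p^*\Ff)$. By Lemma \ref{lm fixed}(2), we obtain
\begin{equation}\label{eq induction}
F|_\cC=\sum_{n\in N_K(\cC)/N_L(\cC)}n\cdot(gJ),
\qquad g(x,y)=\lambda(e^x)\phi(y),
\end{equation}
where
\[
J(x)=\frac{\det(1-e^x\,|\,\uU\cap\mM)}{\det(1-e^x\,|\,\uU\cap\kK)}
=\frac{\prod_\beta(1-e^{\beta(x)})}{\prod_\alpha(1-e^{\alpha(x)})} .
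\]
Here we used that, at the base point of $\Ff$, the fibres of $\mathcal Q^*$ and $T^*\Ff$ are the $S$-modules $\uU\cap\mM$ and $\uU\cap\kK$. The indices $\beta$ and $\alpha$ run over the non-compact and the compact imaginary roots of $\uU$, respectively. The complex roots cancel, since a pair $\{\gamma,\theta\gamma\}$ contributes the weight $\gamma|_\sS$ once to each determinant.

By linearity, for every finite linear combination $g$ of the functions $\lambda(e^x)\phi(y)$, some $F\in\mathcal E$ satisfies \eqref{eq induction} and vanishes on the $\cC'$. By hypothesis $f$ is divisible by $\prod\beta$. So $f/J$ is a power series in $x$ with coefficients in $\CC[\aA]^{N_L(\cC)}$. Since $S$ is central in $L$, the differentials of the characters $\lambda$ span $\sS^*$. The functions $\lambda(e^x)$ therefore span an algebra containing local coordinates at $0\in\sS$, and we can choose $g$ to agree with $f/J$ to any given order in $x$.

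Let $d=\deg f$, and take this order to be $d+\dim\kK$. By \eqref{eq induction}, $F|_\cC$ then agrees with $[N_K(\cC):N_L(\cC)]\,f$ to order $d$ in $x$. The Taylor polynomial of $F$ of order $d$ in $x$, divided by this index, is the required extension.
\end{proof}

\subsection{The restriction theorem}

\begin{theorem}\label{tm restriction}
The morphism $\pi:\bigsqcup_{B\in\Upsilon}\cC_B\to\Cc\Slash K$ is a gluing map.
\end{theorem}

\begin{proof}
The composite of $\pi$ with the map to $\gG\Slash G^\CC$ given by $(x,y)\mapsto x+y$ is finite. So $\pi$ is finite.

Let $(x,y)\in\Cc$, and let $x=x_s+x_n$ be the Jordan decomposition. If $x_n\neq0$, complete it to an $\mathfrak{sl}_2$-triple in $\zZ_\kK(x_s)$. As $[x_n,y]=0$, the weights occurring in $y$ are non-negative. So the cocharacter of the triple contracts $(x,y)$ to a pair $(x_s,y')$. Applying (L1) to $\zZ_\gG(x_s)$, we see that the closure of the orbit of $(x,y)$ contains a pair of commuting semisimple elements. Such a pair lies in any $\theta$-stable Cartan subalgebra of its centralizer. By (L2), $\pi$ is surjective.

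Let $f$ be a function on $\Cc\Slash K$ with polynomial pull-backs. List representatives $\cC^1,\dots,\cC^r$ of the conjugacy classes of $\theta$-stable Cartan subalgebras so that $\dim(\cC^i\cap\mM)$ is non-increasing. Suppose that $f$ vanishes on $\cC^1,\dots,\cC^{i-1}$. If $\beta$ is a non-compact imaginary root of $\cC^i$, with root vectors $e_{\pm\beta}$, then $\ker\beta\oplus\CC(e_\beta+e_{-\beta})$ is a $\theta$-stable Cartan subalgebra whose intersection with $\mM$ is larger. So $f$ vanishes on $\ker\beta$. By Proposition \ref{pr extension}, we can subtract an invariant polynomial from $f$ to make it vanish on $\cC^1,\dots,\cC^i$. After $r$ steps we reach zero, so $f$ is regular.
\end{proof}

\begin{remark}
When $G$ is complex, there are no imaginary roots, $J=1$, and $\widetilde V\to\mM$ is the Grothendieck--Springer map. Proposition \ref{pr extension} then says that $\CC[\kK\times\kK]^K\to\CC[\tT\times\tT]^W$ is surjective, which is the theorem of Joseph \cite{Jo}.
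\end{remark}

\section{$G$-Higgs bundles over elliptic curves}\label{sc higgs}

\subsection{Stability of the underlying bundle}

The next statement is \cite[Proposition 3.1]{FGN}, together with its converse.

\begin{lemma}\label{lm stability}
A topologically trivial pair $(E,\Phi)$ is semistable if and only if $E$ is semistable.
\end{lemma}

\begin{proof}
If $E$ is semistable, all the degrees in the definition are non-negative. Conversely, the Harder--Narasimhan reduction of $E$ \cite[Section 10]{AB} is a reduction $E_\sigma$ to some $P_s$ whose Levi bundle is semistable and for which every character $\chi$ has degree $-d\chi(s)$. An irreducible $P_s$-module on which $s$ acts by $c$ gives a semistable vector bundle \cite{RR} of slope $-c$. So $E_\sigma(\mM/\mM_s^-)$ is filtered by semistable bundles of negative slope, and has no sections. Hence $\Phi$ lies in $E_\sigma(\mM_s^-)$. If $(E,\Phi)$ is semistable, it follows that $-\langle s,s\rangle\geq0$. Thus $s=0$ and $E$ is semistable.
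\end{proof}

\subsection{The local normal form}

Fix $t\in A$, and let $\Cc_t\subset\kK_t\times\mM_t$ be the variety of commuting pairs. Elements of $\gG_t$ are parallel sections of $E_t(\gG)$. For $x\in\kK_t$, let $E_{t,x}$ be the smooth bundle $E_t$ with the Dolbeault operator $\bar\partial+x\,d\bar\zeta$. It is semistable: $\rho_t$ and $\ad x$ commute, so its adjoint bundle is filtered by line bundles of degree zero.

The bundle $E_t(\mM)$ is a sum of flat unitary line bundles. Fourier series therefore diagonalize the operator $\partial/\partial\bar\zeta$ on its sections. The spectrum is discrete and the kernel is $\mM_t$. Let $\epsilon$ be the smallest modulus of a non-zero eigenvalue. Let $\Cc_t^\circ\subset\Cc_t$ be the set where all eigenvalues of $\ad x$ on $\mM$ have modulus less than $\epsilon$. It is the preimage of an analytic open subset $\Omega_t\subset\Cc_t\Slash K_t$. Define a map of sets
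\[
\psi_t:\Cc_t^\circ\longrightarrow\Mred,\qquad(x,y)\longmapsto[E_{t,x},y].
\]

\begin{lemma}\label{lm normal form}
\begin{enumerate}
\item Let $(E_r,\Phi_r)$ be a family parametrized by a variety, with $E_{r_0}\cong E_t$. On an analytic neighbourhood of $r_0$, there is a holomorphic map $r\mapsto(x(r),y(r))\in\Cc_t^\circ$ such that $(E_r,\Phi_r)\cong(E_{t,x(r)},y(r))$.
\item The map $\psi_t$ factors through a map of sets $\bar\psi_t:\Omega_t\to\Mred$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use Kuranishi's argument. Near $r_0$, the bundles $E_r$ are given by Dolbeault operators on $E_t$ that depend holomorphically on $r$. Consider the map
\[
(u,x)\longmapsto e^{-u}\circ(\bar\partial+x\,d\bar\zeta)\circ e^{u},
\]
where $x\in\kK_t$ and $u$ is a section of $E_t(\kK)$ orthogonal to $\kK_t$. Its differential at the origin is $(u,x)\mapsto\bar\partial u+x\,d\bar\zeta$. By Fourier series, this is an isomorphism of Sobolev completions. The inverse function theorem gives isomorphisms $E_r\cong E_{t,x(r)}$ that, together with $x(r)$, are holomorphic in $r$, and $x(r_0)=0$.

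The Higgs field becomes a solution of $(\partial/\partial\bar\zeta+\ad x)\Phi=0$. The operator $\ad x$ preserves every eigenspace of $\partial/\partial\bar\zeta$. By the choice of $\epsilon$, for $r$ near $r_0$ their sum is invertible on every eigenspace except $\mM_t$. So $\Phi_r$ is an element $y(r)\in\mM_t$ commuting with $x(r)$. It is holomorphic in $r$, being the value of $\Phi_r$ at the origin of $X$.

(2) By the Hilbert--Mumford criterion \cite{Ke}, the closed orbit in the closure of $K_t\cdot(x,y)$ contains the limit $(x',y')$ of $(x,y)$ under a cocharacter of $K_t$. This cocharacter defines a parabolic reduction of $(E_{t,x},y)$ whose associated graded pair is $(E_{t,x'},y')$. A pair degenerates algebraically to its associated graded pair, so the two define the same point of the moduli space.
\end{proof}

\subsection{The moduli space}

Normalize the Poincar\'e $T$-bundle on $X\times A$ at the origin of $X$. For $\beta\in B$, the line bundle associated with $\beta$ is canonically trivial on $X\times A_B$. So the pairs $(E_t,z)$, for $(t,z)\in A_B\times\aA_B$, form an algebraic family. The subalgebra $\aA_B$ is abelian and stable under $z\mapsto z^*$. The flat metric therefore solves the Hitchin equation, and these pairs are polystable by (M2). We obtain a morphism
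\[
\mu:\widetilde\Xi_G:=\bigsqcup_{B\in\Upsilon}A_B\times\aA_B\longrightarrow\Mred .
\]
By (M1) and (E2),
\begin{equation}\label{eq fibres}
\mu(t,z)=\mu(t',z')\iff (\rho_t,z)\text{ and }(\rho_{t'},z')\text{ are $K$-conjugate}.
\end{equation}

\begin{proposition}\label{pr mu}
The morphism $\mu$ is a gluing map.
\end{proposition}

\begin{proof}
Invariant polynomials of a Higgs field are constant on $X$, and define the Hitchin map $\Mred\to\mM\Slash K$. Its composite with $\mu$ is proper, because $A_B$ is projective and $\aA_B\to\mM\Slash K$ is finite. So $\mu$ is proper, and $z$ takes finitely many values on each fibre of $\mu$. By \eqref{eq k} and \eqref{eq fibres}, so does $t$. Hence $\mu$ is finite.

Let $\exp_A:\tT\to A$ send $x$ to the $T$-bundle with operator $\bar\partial+x\,d\bar\zeta$. If $t\in A_B$ and $(x,y)\in\cC_B\cap\Cc_t^\circ$, then
\begin{equation}\label{eq psi}
\psi_t(x,y)=\mu(t+\exp_Ax,\,y).
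\end{equation}
By Lemma \ref{lm stability}, (E1) and Lemma \ref{lm normal form}(1), every topologically trivial semistable pair has underlying bundle $E_{t,x}$ with $x$ arbitrarily small. By the description of sections in the proof of that lemma, it is of the form $(E_{t,x},y)$ with $(x,y)\in\Cc_t^\circ$. So the images of the maps $\bar\psi_t$ cover $\Mred$. By Theorem \ref{tm restriction} for $(\gG_t,K_t)$, the sets $\cC_B\cap\Cc_t^\circ$ with $t\in A_B$ cover $\Omega_t$. Now \eqref{eq psi} shows that $\mu$ is surjective. It also shows that $\bar\psi_t$ is continuous, since finite maps are closed.

Let $f$ be a function on a Zariski open subset $U\subset\Mred$ such that $f\circ\mu$ is regular. By \eqref{eq psi}, Theorem \ref{tm restriction} and Lemma \ref{lm gluing}(2), the function $f\circ\bar\psi_t$ is holomorphic on the open set $\bar\psi_t^{-1}(U)$. By Lemma \ref{lm normal form}(1), the function $f\circ\varpi$ on $\varpi^{-1}(U)^{\mathrm{red}}$ is holomorphic near every point whose underlying bundle is some $E_t$. These points include all the closed orbits, by (M1) and the surjectivity of $\mu$. The locus where $f\circ\varpi$ is holomorphic is open and invariant, and every orbit closure contains a closed orbit. So $f\circ\varpi$ is holomorphic everywhere.

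The graph of $f$ is Zariski closed, being the image of the graph of $f\circ\mu$ under a finite map. A holomorphic function with Zariski closed graph is regular \cite[Proposition 8]{Se}, so $f\circ\varpi$ is regular. Taking invariants of a reductive group is exact, so $\Rr^{\mathrm{red}}\to\Mred$ is again a good quotient. Therefore $f$ is regular.
\end{proof}

Define $\widehat\Xi_G$ to be the quotient of the ringed space $\widetilde\Xi_G$ by the relation that identifies $(t,z)$ and $(t,z')$ when $z'\in Z_t\cdot z$. We regard its points as pairs $(t,Z_t\cdot z)$. An element $w\in W$, represented by $n\in N_K(T)$, sends this pair to $(wt,Z_{wt}\cdot nz)$.

\begin{theorem}\label{tm main}
The space $\widehat\Xi_G$ is a quasiprojective variety, on which $W$ acts algebraically. The reduced fibre of $\widehat\Xi_G\to X\otimes_\ZZ\Lambda$ over $t$ is the finite quotient $\aA_D/N_{Z_t}(\aA_D)$, where $D$ is any admissible system of largest cardinality with $t\in A_D$. The morphism $\mu$ induces an isomorphism
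\[
\widehat\Xi_G/W\cong\Mred .
\]
\end{theorem}

\begin{proof}
By \eqref{eq fibres}, the equivalence classes are the fibres of the finite morphism
\[
\widetilde\Xi_G\longrightarrow A\times\Mred,\qquad (t,z)\longmapsto(t,\mu(t,z)).
\]
By Lemma \ref{lm gluing}(3), $\widehat\Xi_G$ is a quasiprojective variety and $\widetilde\Xi_G\to\widehat\Xi_G$ is a gluing map. Given $w$ and $B$, formula \eqref{eq n v} lets us adjust $n$ by an element of $T$ so that $n\aA_B=\aA_{wB}$. Thus the action of $w$ lifts to morphisms $A_B\times\aA_B\to A_{wB}\times\aA_{wB}$, and is algebraic. By \eqref{eq k} and \eqref{eq fibres}, the gluing maps $\widetilde\Xi_G\to\widehat\Xi_G/W$ and $\mu$ have the same fibres. This proves the isomorphism.

It remains to identify the fibre over $t$. By (L2), $\aA_D$ is a Cartan subspace of $\mM_t$. By (L1), $\aA_D/N_{Z_t}(\aA_D)\cong\mM_t\Slash Z_t$, and this variety maps bijectively onto the fibre. By \eqref{eq k}, $Z_{t'}$ is generated by $K_{t'}$ and the stabilizer of $t'$ in $N_K(T)$. So $\gG_{t'}\subset\gG_t$ and $Z_{t'}\subset Z_t$ for $t'$ in a Zariski neighbourhood of $t$. Over this neighbourhood, $(t',z)\mapsto[z]\in\mM_t\Slash Z_t$ descends to a morphism on $\widehat\Xi_G$, which provides the inverse.
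\end{proof}

\section{The variety $\Xi_G$}\label{sc comparison}

Write an element of $\aA_B$ as $z=z_0+\sum c_\beta v_\beta$, with $z_0\in\aA_0$. Its \emph{support} is the set of $\beta$ with $c_\beta\ne0$. The group $\Gamma_B$ changes the signs of the $c_\beta$. In the coordinates $q_\beta=c_\beta^2$, the variety of \cite{FGN} is
\[
\Xi_G=\bigcup_{B\in\Upsilon}A_B\times\aA_0\times\CC^B\ \subset\ A\times\aA_0\times\CC^I ,
\]
and $W$ acts on the last factor by permuting $I$.

\begin{theorem}\label{tm criterion}
The map $\mu$ induces a finite surjective morphism $\bar\mu:\Xi_G/W\to\Mred$. The following are equivalent:
\begin{enumerate}
\item $\bar\mu$ is an isomorphism;
\item $\bar\mu$ is injective;
\item no root of $K$ lies in the span of an admissible system, that is, $\zZ_\kK(\tT_B)=\tT$ for all $B\in\Upsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first check that $\widetilde\Xi_G\to\Xi_G$ is a gluing map. Work over an affine open subset $U\subset A$. A function with regular pull-back is given on each piece by a polynomial $\sum_m f_{B,m}q^m$, with $f_{B,m}$ regular on $(U\cap A_B)\times\aA_0$. If $B'\subset B$ is the support of the exponent $m$, then $f_{B,m}$ is the restriction of $f_{B',m}$. Extend $f_{B',m}$ to a regular function $f_m$ on $U\times\aA_0$. The given function is then $\sum_m f_mq^m$, which is regular.

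Sign changes are induced by $T$, so $\mu$ factors through $\Xi_G$, and then through $\Xi_G/W$ by \eqref{eq n v}. By Proposition \ref{pr mu}, $\bar\mu$ is a gluing map. Hence (1) and (2) are equivalent.

Assume (3), and let $k\in K$ send $(\rho_t,z)$ to $(\rho_{t'},z')$. Let $B$ and $B'$ be the supports of $z$ and $z'$. The centralizer of $\tT_B$ in $\zZ_\kK(z)$ is $\zZ_\tT(z)=\tT_B$. So $\exp\tT_B$ is a maximal torus of the stabilizer of $(\rho_t,z)$, and likewise for $B'$. Maximal tori are conjugate, so we may choose $k$ with $k\tT_B=\tT_{B'}$. Taking centralizers in $\kK$ gives $k\tT=\tT$, so $k$ represents some $w\in W$. Then $t'=wt$. Comparing weight components in $z'=kz$ by means of \eqref{eq n v} gives $z_0'=wz_0$ and $q'_{w\beta}=q_\beta$. This proves (2).

Assume now that (3) fails for $B$. The subalgebra $\cC_0\oplus\bigoplus_{\beta\in B}(\gG^{\beta}\oplus\gG^{-\beta})$ meets $\kK$ in $\tT$, so it is strictly contained in $\zZ_\gG(\tT_B)$. Its roots with respect to $\cC_B$ are the linear forms $\pm2c_\beta$. Hence $\cC_B$ has a real root $\delta$ that is not proportional to any $c_\beta$. Choose $z\in\aA_B\cap\ker\delta$ with support $B$, and a root vector $e_\delta$. Then $z$ lies in the Cartan subalgebra $\ker\delta\oplus\CC(e_\delta+\theta e_\delta)$, which by (L2) is conjugate to some $\cC_{B'}$ with $|B'|=|B|-1$. So $\mu(0,z)=\mu(0,z')$ for some $z'\in\aA_{B'}$. The supports of $z$ and $z'$ have different sizes, so these two points are distinct in $\Xi_G/W$, and (2) fails.
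\end{proof}

\begin{remark}
Condition (3) holds when $I$ is empty, as for compact groups, complex groups and $\SU^*(2n)$. It holds for $\SU(p,q)$, where an admissible system consists of roots $\varepsilon_i-\varepsilon_j$, with $i\le p<j$, having no index in common. This covers all the examples worked out in \cite{FGN}. It fails for every split simple group of rank at least two, since there some $\tT_B$ is zero and $K$ is not a torus.
\end{remark}

\begin{proposition}\label{pr Sp4}
For $G=\Sp(4,\RR)$, the varieties $\Xi_G/W$ and $\Mred$ are not isomorphic.
\end{proposition}

\begin{proof}
Here $K=\GL(2,\CC)$, $\aA_0=0$ and $I=\{2\varepsilon_1,2\varepsilon_2,\varepsilon_1+\varepsilon_2\}$, and $W$ exchanges $\varepsilon_1$ and $\varepsilon_2$. Both varieties have pure dimension two. The systems
\[
B=\{\varepsilon_1+\varepsilon_2\},\qquad D=\{2\varepsilon_1,2\varepsilon_2\}
\]
are admissible, disjoint and $W$-stable, and $A_B\cong X$. So the images of $A_B\times\aA_B$ and $\{0\}\times\aA_D$ in $\Xi_G/W$ are irreducible components that meet in one point. On the other hand, $\aA_D$ is a Cartan subspace, so $\aA_B$ is $K$-conjugate to a line in $\aA_D$. The images of these two components in $\Mred$ therefore share the curve $\mu(\{0\}\times\aA_B)$.

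Suppose that the varieties were isomorphic. They would have the same number of components, so the finite surjection $\bar\mu$ would induce a bijection on components. It sends any two components with infinite intersection to two components with infinite intersection. By the previous paragraph, $\Mred$ would then have strictly more such pairs than $\Xi_G/W$, a contradiction.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 3.18]{FGN} replaces the fibre of $\Xi_G$ over $t$, modulo the stabilizer of $t$, by the contribution of a single admissible system that is maximal for inclusion. This step fails in the example above at $t=0$, where $B$ and $D$ are both maximal for inclusion and are not conjugate.
\end{remark}

\end{document}
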